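\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\opm}{M}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TR}{\mathbb{T}_n}
\newcommand{\GM}{\operatorname{GM}_n}
\newcommand{\USA}{\operatorname{USA}_n}
\newcommand{\ti}{\mathsf t}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
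\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{exa*}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Descent for sums of hermitian squares]{Descent for sums of hermitian squares\\ and a Positivstellensatz without traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetric element of a central simple algebra with orthogonal involution is shown to be a sum of hermitian squares as soon as it becomes one over the generic splitting field, or over an extension of odd degree. The same holds with arbitrary weights, and for involutions of every type on algebras whose index is a power of $2$. In particular, Springer's theorem for involutions and the anisotropy conjecture are true, in every such index, with weak isotropy in place of isotropy.

This determines which totally positive elements are sums of hermitian squares, a problem going back to Procesi and Schacher. A trace polynomial on $n\times n$ matrices is a sum of hermitian squares with denominators exactly when it is positive semidefinite over all semiordered fields. In the remaining cases, weights that are products of $\lfloor (n-1)/2\rfloor$ traces of hermitian squares always suffice, and this number is optimal. A certificate with neither traces nor denominators is obtained for $n\le5$ and shown to fail for $n\ge6$.
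\end{abstract}

\maketitle

\section{Introduction}

Artin's solution of Hilbert's 17th problem identifies the sums of squares in a field with the elements that are nonnegative under all orderings. Procesi and Schacher \cite{PS} found a counterpart for a central simple algebra $A$ with involution $\si$. There a totally positive element is a sum of hermitian squares $b^\si b$ multiplied by products of traces $\tr(a^\si a)$. They asked whether the traces can be dropped, and proved that they can in degree $2$.

In general they cannot. Klep and Unger \cite{KU} gave the first counterexamples. Klep, \v Spenko and Vol\v ci\v c \cite{KSV} found one in the universal algebra of degree $3$, and built their Positivstellens\"atze for trace polynomials on weights of the above kind. Astier and Unger \cite{AU2} studied the question through signatures of hermitian forms. Two problems remain once traces are known to be needed. Which elements \emph{are} sums of hermitian squares? And how many traces do the others require?

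For a split algebra these are problems about quadratic forms, and Prestel's semiorderings \cite{PD} apply. The counterexample in \cite{KSV} uses that the universal algebra of degree $3$ is split. The universal algebras of even degree are not. One can extend scalars to a splitting field, but a certificate found there has to be brought back.

Descent of this kind is a well-known difficulty in the theory of involutions. The \emph{anisotropy conjecture} predicts that an anisotropic orthogonal involution stays anisotropic over the function field of the Severi--Brauer variety. \emph{Springer's theorem for involutions}, asked for by Bayer-Fluckiger and Lenstra \cite{BL}, is the same assertion for extensions of odd degree. Karpenko \cite{Kar} proved that the two are equivalent. They hold in index $2$ \cite{PSS}, odd degree Galois extensions are treated in \cite{Nok}, and \cite{BQ} discusses further cases. For weak isotropy, the valuation-theoretic principle of Br\"ocker and Prestel was extended to index $2$ in \cite{AU1}.

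The main result of this paper is that the descent works in every degree, provided one does not count the squares. It follows that the only obstruction to being a sum of hermitian squares is the one seen in the next example.

\begin{exa*}
The field $K=\R(t_1,t_2,t_3)$ has a total order that is compatible with addition and with multiplication by squares, and in which $t_1,t_2,t_3>0$ but $t_1t_2t_3<0$. Put $q=\diag(t_1,t_2,t_3)$ and $X^*=q^{-1}X^\ti q$. Then $v^\ti q\,(h^*h)v\ge0$ for all $h\in\opm_3(K)$ and $v\in K^3$. For the matrix unit $X=E_{12}$, however,
$$\tr(X^*X)=t_1/t_2,\qquad e_3^\ti\, q\,\tr(X^*X)\,e_3=t_1t_3/t_2<0 .$$
This prevents $\tr(X^\ti X)$ from being a sum of hermitian squares with denominators on $3\times3$ matrices.
\end{exa*}

\subsection{Main results and reader's guide}

All fields have characteristic $0$. Section \ref{s:pre} fixes the terminology. A \textbf{quadratic module} in $(A,\si)$ is a set $M$ of symmetric elements with $1\in M$, $M+M\subseteq M$ and $a^\si Ma\subseteq M$ for all $a\in A$. For a field extension $K$ of the base field $F$, let $M_K$ be the quadratic module generated by $M$ in $A_K=A\otimes_FK$. The generic splitting field $F_A$ is recalled in Subsection \ref{ss:split}.

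\begin{thmA}\label{ta:desc}
Let $(A,\si)$ be an $F$-algebra with involution whose index is a power of $2$. (This is automatic if $\si$ is of the first kind.) Let $K=F_A$, or let $K/F$ be an extension of odd degree. Then
$$M_K\cap A=M$$
for every quadratic module $M$ in $A$. In particular, if $\si$ is weakly isotropic over $K$, then it is weakly isotropic over $F$.
\end{thmA}

The proof occupies Section \ref{s:desc}. A patching argument on the space of orderings reduces odd degree descent to henselian fields, where one can pass to the residue algebra and argue by induction on the transcendence degree. The theorems of Karpenko and Karpenko--Zhykhovich then give the case $K=F_A$. The assumption on the index cannot be removed (Example \ref{e:torus}).

Section \ref{s:pos} turns to the ring $\GM$ of generic $n\times n$ matrices with transpose, its trace ring $\TR$, and its algebra of central quotients $\USA$. A \emph{semiordered point} is a tuple of $n\times n$ matrices over a semiordered field, together with a positive definite quadratic form that defines the adjoint, as in the example above.

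\begin{thmA}\label{ta:pos}
Let $f,s_1,\dots,s_k\in\TR$ be symmetric, with $\det s_j\ne0$, and put $s_0=1$. The following are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
\item There are $h_{ij}\in\GM$ and a central $0\ne c\in\GM$ with $c^2f=\sum_{j=0}^k\sum_ih_{ij}^\ti s_jh_{ij}$.
\item $f(X)\succeq0$ at every semiordered point $X$ with $s_1(X),\dots,s_k(X)\succ0$.
\end{enumerate}
\end{thmA}

For $k=0$ this describes the sums of hermitian squares in $\USA$. Theorem \ref{t:artin} is the version for an arbitrary algebra as in Theorem \ref{ta:desc}. In small sizes there is also a certificate without denominators, valid for arbitrary constraints.

\begin{thmA}\label{ta:five}
Let $n\le5$ and let $Q$ be a quadratic module in $\GM$. Then $-1\notin Q$ if and only if $Q$ is positive semidefinite in some semiordered representation of $\GM$ of dimension at most $n$. For $n\ge6$ and at least two generic matrices this is false, even if all finite dimensions are allowed.
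\end{thmA}

Section \ref{s:tr} gives the sharp form of the Procesi--Schacher theorem. Let $\Omega_r(A)$ be the set of sums of elements
$$\tr(a_1^\si a_1)\cdots\tr(a_r^\si a_r)\;b^\si b,\qquad a_i,b\in A.$$
Thus $\Omega_0(A)$ consists of the sums of hermitian squares, and $\Omega_r(A)\subseteq\Omega_{r+1}(A)$.

\begin{thmA}\label{ta:tr}
If $\si$ is an orthogonal involution on an algebra $A$ of degree $n$, then every totally positive element of $A$ lies in $\Omega_{\lfloor(n-1)/2\rfloor}(A)$. For $A=\USA$ the number $\lfloor(n-1)/2\rfloor$ cannot be lowered.
\end{thmA}

The cases $n=2$ and $n=3$ recover the positive answer of \cite{PS} and the negative answer of \cite{KSV}. Section \ref{s:exa} contains examples.

Two limitations should be stated. The proof of Theorem \ref{ta:desc} gives no explicit bound on the number of squares. It therefore does not settle the anisotropy conjecture or Springer's theorem for ordinary isotropy; Corollary \ref{c:bound} is what it does yield in that direction.

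\section{Preliminaries}\label{s:pre}

\subsection{Cones and quadratic modules}

An \textbf{$F$-algebra with involution} is a finite-dimensional simple algebra $A$ with an involution $\si$ such that $F$ is the field of symmetric central elements. We write $\tr$ for the reduced trace and $\Sym A$ for the symmetric elements. For types of involutions and hermitian forms see \cite{KMRT}.

A scalar extension of $(A,\si)$ need not be simple, but it is \textbf{$\si$-simple}: it has no proper nonzero $\si$-stable ideals. The involution is \textbf{isotropic} if $x^\si x=0$ for some $x\ne0$. It is \textbf{weakly isotropic} if $\sum_ix_i^\si x_i=0$ with some $x_i\ne0$.

A \textbf{cone} in an algebra $B$ with involution is a nonempty set $M\subseteq\Sym B$ with $M+M\subseteq M$ and $b^\si Mb\subseteq M$ for all $b\in B$. It is \textbf{proper} if $M\ne\Sym B$. Quadratic modules are the cones containing $1$. Such a module is proper if and only if $-1\notin M$, because $4s=(s+1)^2-(s-1)^2$.

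If a cone $M$ contains an invertible element $w$, then $w^{-1}M$ is a quadratic module for the involution $b\mapsto w^{-1}b^\si w$. This substitution commutes with scalar extension. We call it \emph{rescaling by $w$}.

\begin{lem}\label{l:dich}
Let $M$ be a proper cone in a finite-dimensional $\si$-simple algebra $B$. Then $M\cap-M=\{0\}$. If $1\in M$, then $\si$ is anisotropic and $B$ is simple.
\end{lem}

\begin{proof}
Let $0\ne m\in M\cap-M$. By polarization, $M\cap-M$ contains $a^\si mb+b^\si ma$ for all $a,b$. Since $BmB=B$, it contains all of $\Sym B$, a contradiction.

Let $1\in M$ and suppose $x^\si x=0$ with $x\ne0$. Write $xB=f_0B$ with $f_0$ idempotent, so $f_0^\si f_0=0$. Then $f=f_0-\frac12f_0f_0^\si$ is a nonzero idempotent with $f^\si f=ff^\si=0$. Hence $p=f+f^\si$ is a nonzero symmetric idempotent, and
$$p=p^\si p,\qquad -p=(f-f^\si)^\si(f-f^\si).$$
This contradicts the first part. Finally, if $B$ were not simple, then $\si$ would exchange two simple factors and would be isotropic.
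\end{proof}

It follows that $\si$ is weakly isotropic if and only if $-1$ is a sum of hermitian squares. The next lemma is hermitian Morita theory in the form that we need.

\begin{lem}\label{l:corner}
Let $M$ be a proper quadratic module in a finite-dimensional $\si$-simple $F$-algebra $B$. There is a symmetric idempotent $e$ such that $D=eBe$ is a division algebra. The set $N=eMe$ is a proper quadratic module in $D$. For $u\in\Sym B$ and a field extension $L/F$:
\begin{enumerate}[label={\rm(\arabic*)}]
\item $u\in M$ if and only if $x^\si ux\in N$ for all $x\in Be$;
\item if $u\in M_L$, then $x^\si ux\in N_L$ for all $x\in Be$.
\end{enumerate}
In particular, $N_L\cap D=N$ implies $M_L\cap B=M$.
\end{lem}

\begin{proof}
By Lemma \ref{l:dich}, $B$ is simple and $\si$ is anisotropic. Let $I$ be a minimal right ideal and $I^\perp=\{y\colon I^\si y=0\}$. Then $B=I\oplus I^\perp$. The component $e$ of $1$ in $I$ satisfies $e^\si=e^\si e$, so it is a symmetric idempotent generating $I$. We have $N=M\cap D$, and $-e\notin N$.

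For $u\in\Sym B$, the hermitian form $(x,y)\mapsto x^\si uy$ on the right $D$-space $Be$ has an orthogonal basis $x_1,\dots,x_m$. Since $B=\End_D(Be)$ and $eB=\Hom_D(Be,D)$, there are $y_j\in eB$ with $\sum_jx_jy_j=1$. Then $u=\sum_jy_j^\si(x_j^\si ux_j)y_j$, which gives (1).

Now take $u\in M$. Every $z\in B_Le$ has the form $\sum_jx_jd_j$ with $d_j\in D_L$. So $z^\si uz=\sum_jd_j^\si(x_j^\si ux_j)d_j\in N_L$. This gives (2), since $M_L$ consists of sums of elements $b^\si ub$ with $u\in M$ and $b\in B_L$.
\end{proof}

\subsection{Generic splitting}\label{ss:split}

Let $(A,\si)$ be an $F$-algebra with involution of degree $n$ and center $Z$. Write $\HH=(-1,-1)_F$. The \textbf{generic splitting field} $F_A$ is the function field of
\begin{itemize}
\item the Severi--Brauer variety $\SB(A)$, if $\si$ is orthogonal;
\item the Weil transfer of $\SB(A)$ from $Z$ to $F$, if $\si$ is unitary;
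\item $\SB(A\otimes_F\HH)$, if $\si$ is symplectic.
\end{itemize}

Put $K=F_A$ and apply Lemma \ref{l:corner} to a proper quadratic module in $A_K$, assuming that there is one. Then $K$ is formally real. The division algebra $E=eA_Ke$ is $K$, $Z_K$ or $\HH_K$, respectively, with its standard involution. In all cases
\begin{equation}\label{e:symE}
\Sym E=Ke,
\end{equation}
and we identify $Ke$ with $K$. The space $A_Ke$ has dimension $n$ over $K$ in the orthogonal case, and $2n$ in the other two.

In the orthogonal and unitary cases, an extension $F'/F$ is called a \emph{splitting field} if $Z\otimes_FF'$ is a field and $A_{F'}$ is split. We rely on the following deep result.

\begin{thm}[Karpenko \cite{Kar}; Karpenko--Zhykhovich \cite{KZ}]\label{t:kz}
An orthogonal or unitary involution that is isotropic over every splitting field is isotropic over some finite extension of $F$ of odd degree.
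\end{thm}

It is enough to check the hypothesis over $F_A$. Indeed, the variety defining $F_A$ is rational over any splitting field, and anisotropy is preserved by purely transcendental extensions.

\subsection{Semiorderings}

A \textbf{semiordering} of a field $K$ is a quadratic module $S\subset K$ with $S\cup-S=K$ and $S\cap-S=\{0\}$. We write $a\ge0$ for $a\in S$. Every proper quadratic module of $K$ lies in a semiordering \cite[Chapter 5]{PD}.

A semiordering extends to $K(t)$: declare a function positive if the lowest coefficient of its Laurent expansion at $0$ is positive. Similarly, let $\chi$ be any function from the subsets of $\{1,\dots,n\}$ to $\{\pm1\}$ with $\chi(\emptyset)=1$. Declare an element of $\R(t_1,\dots,t_n)$ with lexicographically lowest term $ct^\alpha$ positive if
\begin{equation}\label{e:chi}
c\cdot\chi(\{i\colon\alpha_i\text{ odd}\})>0 .
\end{equation}
This defines a semiordering $S_\chi$.

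A \textbf{semiordered representation} of an algebra with involution is a unital representation $\pi$ on a nonzero finite-dimensional space $V$ over a semiordered extension $K$ of the base field. The space carries a symmetric bilinear form with $\langle v,v\rangle>0$ for $v\ne0$, and $\pi(a^\si)$ is the adjoint of $\pi(a)$. We write $\pi(u)\succeq0$ if $\langle\pi(u)v,v\rangle\ge0$ for all $v$, and $\pi(u)\succ0$ if this is strict for $v\ne0$. The symmetric elements with $\pi(u)\succeq0$ form a proper quadratic module. Diagonalization shows that an invertible $\pi(u)\succeq0$ satisfies $\pi(u)\succ0$.

\subsection{Generic matrices}

We use the notation of \cite{KSV}. Let $\Xi_1,\dots,\Xi_g$ be $n\times n$ matrices of independent variables. The $\R$-algebra $\GM$ is generated by the $\Xi_j$ and $\Xi_j^\ti$. Adjoining the traces of its elements gives $\TR$. Both rings have the same algebra of central quotients $\USA$, which is central simple of degree $n$ with an orthogonal involution.

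A \textbf{semiordered point} consists of a semiordered field $K\supseteq\R$, a diagonal matrix $q\in\opm_n(K)$ with positive diagonal entries, and a tuple $X\in\opm_n(K)^g$. We evaluate $f\in\TR$ by substituting $X_j$ for $\Xi_j$ and $X_j^*=q^{-1}X_j^\ti q$ for $\Xi_j^\ti$. This is well defined, because conjugation by $q^{1/2}$ turns $*$ into the transpose over the algebraic closure. It is a semiordered representation of $\TR$ on $K^n$ with $\langle v,w\rangle=v^\ti qw$.

\begin{lem}\label{l:pert}
Let $X$ be a semiordered point over $K$ and let $0\ne c\in\TR$ be central. There is a point $X'=X+tY$ over $K(t)$, with the same $q$, such that $c(X')\ne0$. For symmetric $f\in\TR$, $f(X)\succ0$ implies $f(X')\succ0$, and $f(X')\succeq0$ implies $f(X)\succeq0$.
\end{lem}

\begin{proof}
Choose $Y\in\opm_n(K)^g$ with $c(X+Y)\ne0$. The other two claims follow by taking constant terms of $\langle f(X')v,v\rangle$ for $v\in K[t]^n$ with $v(0)\neq0$.
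\end{proof}

\section{The descent theorem}\label{s:desc}

\subsection{Patching over the space of orderings}

The first lemma involves no multiplication of vectors. It plays the role that the Br\"ocker--Prestel principle \cite[Chapter 6]{PD} has for quadratic forms. For $v\in F^d$ put $\|v\|^2=\sum_iv_i^2$.

\begin{lem}\label{l:patch}
Let $F$ be formally real, and let $C\subseteq F^d$ be closed under addition and under multiplication by squares. Suppose that for every ordering $P$ of $F$, every $v\in F^d$ and every rational $\eta>0$ there is $c\in C$ with $\|c-v\|^2<_P\eta$. Then $C=F^d$.
\end{lem}

\begin{proof}
{\sc Step 1:} Uniform approximation. Fix $v\notin C$ and $\eta$. The space of orderings is compact in the Harrison topology. So there are $c_1,\dots,c_m\in C$ such that under each ordering one of the elements $\ve_j=\|c_j-v\|^2$ is less than $\eta$. The $\ve_j$ are nonzero sums of squares, and hence so are
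$$w_j=\ve_j^{-N}\Big/\sum_i\ve_i^{-N}.$$
Thus $c=\sum_jw_jc_j\in C$.

Fix an ordering. By convexity, $\|c-v\|^2\le\sum_jw_j\ve_j$. The terms with $\ve_j\le2\eta$ contribute at most $2\eta$ in total. Since $\sum_i\ve_i^{-N}>\eta^{-N}$, each other term is less than $\ve_j^{1-N}\eta^N\le2^{1-N}\eta$. If $2^{N-1}\ge m$, we get $\|c-v\|^2\le3\eta$ under all orderings.

\smallskip
{\sc Step 2:} Exact representation. By Step 1 there are matrices $I+E^+$ and $-I+E^-$ with columns in $C$, such that all entries of $E^\pm$ have absolute value at most $1/(8d)$ under all orderings. The matrix $I+E^+$ is diagonally dominant, hence invertible.

Let $v\in F^d$, $\lambda=8(1+\|v\|^2)$ and $\one=(1,\dots,1)^\ti$. Define $\xi\in F^d$ by
$$(I+E^+)(\one+\xi)+(-I+E^-)\one=v/\lambda .$$
Then $\xi=v/\lambda-E^+\one-E^-\one-E^+\xi$. Under any ordering this gives $\max_i|\xi_i|\le\frac38+\frac18\max_i|\xi_i|$, so $|\xi_i|\le\frac37$. The elements $1+\xi_i$ are therefore totally positive, and they are sums of squares by Artin's theorem. Hence $v\in C$.
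\end{proof}

Let $F$ have finite transcendence degree over $\Q$. To each ordering $P$ we attach a topological field $F_P$ in which $F$ is dense.
\begin{itemize}
\item If $P$ is archimedean, let $F_P=\R$, with the order-preserving embedding of $F$.
\item Otherwise the convex hull of $\Q$ is a nontrivial valuation ring of finite rank. Let $F_P$ be the henselization of $F$ at its coarsening of rank one.
\end{itemize}
In the second case $F$ is dense because the rank is one. Elements of $F$ of positive value are infinitesimal under $P$. The residue field has characteristic $0$ and smaller transcendence degree than $F$.

\begin{prop}\label{p:loc}
Let $F$ have finite transcendence degree over $\Q$. Let $M$ be a quadratic module in a finite-dimensional $F$-algebra $B$ with $F$-linear involution, and let $u\in\Sym B$ be invertible. If $u\in M_{F_P}$ for every ordering $P$ of $F$, then $u\in M$.
\end{prop}

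\begin{proof}
If $F$ is not formally real, then $-1\in M$ and we are done. Otherwise put
$$C=\{m-su\colon m\in M,\ s\text{ a sum of squares in }F\}.$$
Fix $P$. Approximating coefficients shows that $M$ is dense in $M_{F_P}$. For $v\in\Sym B$ and $0\ne t\in F$ let $b=1+\frac12t^2u^{-1}v$. Then
$$t^{-2}b^\si ub-t^{-2}u=v+\tfrac14t^2\,vu^{-1}v .$$
The first term on the left lies in $M_{F_P}$, so the left side lies in the closure of $C$. Letting $t\to0$ in $F_P$, we see that $v$ lies in that closure too.

Lemma \ref{l:patch} now gives $C=\Sym B$. In particular $u=m-su$ for some $m$ and $s$. So $u=(1+s)^{-1}m\in M$.
\end{proof}

\subsection{Extensions of odd degree}

Residue algebras can have large centers and involutions of any type. The induction therefore needs the following formulation.

\begin{thm}\label{t:odd}
Let $D$ be a division algebra over $F$, not necessarily central, such that $\dim_FD$ is a power of $2$. Let $\si$ be an $F$-linear involution on $D$ and $L/F$ an extension of odd degree. Then $M_L\cap D=M$ for every cone $M$ in $D$.
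\end{thm}

The algebra $D_L$ is again a division algebra. Indeed, the $F$-dimension of any $D_L$-module is divisible by the coprime numbers $\dim_FD$ and $[L:F]$.

We treat henselian fields first. The leading term argument is that of Springer's theorem on valued fields, whose hermitian version is due to Larmour \cite{Lar}. We use two standard facts \cite[Chapters 1 and 4]{TW}. A henselian valuation of $F$ extends uniquely to every finite-dimensional division algebra $E$ over $F$. If the residue field $\kappa$ has characteristic $0$, then the residue algebra $\overline E$ and the value group $\Gamma_E$ satisfy
\begin{equation}\label{e:ostr}
\dim_FE=\dim_\kappa\overline E\cdot[\Gamma_E:\Gamma_F].
\end{equation}

\begin{lem}\label{l:hens}
Let $F$ be a henselian valued field with residue field $\kappa$ of characteristic $0$. If Theorem \ref{t:odd} holds over $\kappa$, then it holds over $F$.
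\end{lem}

\begin{proof}
Let $\nu$ be the valuation on $D_L$. By uniqueness it is invariant under all $F$-linear involutions.

By \eqref{e:ostr}, $\dim_\kappa\overline D$ and $[\Gamma_D:\Gamma_F]$ are powers of $2$, while $[\overline L:\kappa]$ and $[\Gamma_L:\Gamma_F]$ are odd. So $\overline D\otimes_\kappa\overline L$ is a division algebra, and it embeds in the residue algebra of $D_L$. Also, $(\Gamma_D+\Gamma_L)/\Gamma_F$ has order $[\Gamma_D:\Gamma_F][\Gamma_L:\Gamma_F]$. Comparing with \eqref{e:ostr} for $D_L$ gives
\begin{equation}\label{e:res}
\overline{D_L}=\overline D\otimes_\kappa\overline L,\qquad[\Gamma_{D_L}:\Gamma_D]\text{ is odd}.
\end{equation}

\smallskip
{\sc Step 1:} Leading terms. Let $0\ne u\in M_L\cap D$, say $u=\sum_kx_k^\si a_kx_k$ with nonzero $a_k\in M$ and $x_k\in D_L$. Let $\gamma$ be the least value of a summand, and suppose that the first summand attains it.

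If $\nu(u)=\gamma$, put $w=u$. Otherwise the summands of value $\gamma$ add up to an element of larger value. In that case apply $y\mapsto(x_1^{-1})^\si yx_1^{-1}$ and put $w=-a_1$. In both cases we obtain, after renaming,
\begin{equation}\label{e:lead}
\nu\Big(w-\sum_kx_k^\si a_kx_k\Big)>\nu(w),\qquad\nu(x_k^\si a_kx_k)=\nu(w)\ \text{ for all }k .
\end{equation}
It suffices to prove $w\in M$. For if $-a_1\in M$, then $M=\Sym D$ by Lemma \ref{l:dich}.

\smallskip
{\sc Step 2:} Passing to the residue algebra. We have $2\nu(x_k)=\nu(w)-\nu(a_k)\in\Gamma_D$. So $\nu(x_k)\in\Gamma_D$ by \eqref{e:res}. Write $x_k=y_kz_k$ with $y_k\in D$ and $\nu(z_k)=0$.

Let $\tau$ be the involution $d\mapsto w^{-1}d^\si w$, and put $c_k=w^{-1}y_k^\si a_ky_k$. The $c_k$ are $\tau$-symmetric elements of $D$ of value $0$. Multiplying \eqref{e:lead} by $w^{-1}$ and reducing gives
$$1=\sum_k\overline z_k^{\,\overline\tau}\,\overline c_k\,\overline z_k\qquad\text{in }\overline D\otimes_\kappa\overline L .$$
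Apply Theorem \ref{t:odd} over $\kappa$ to the cone generated by the $\overline c_k$ in $(\overline D,\overline\tau)$. It shows that this cone contains $1$.

\smallskip
{\sc Step 3:} Lifting. By Step 2 there are $t_j\in D$ with $\nu(t_j)\ge0$ such that $s=\sum_jt_j^\tau c_{k_j}t_j$ has residue $1$. The field $F(s)$ is henselian and is fixed pointwise by $\tau$. Hence $s=r^2$ with $r^\tau=r$. Put $d_j=t_jr^{-1}$. Then $1=\sum_jd_j^\tau c_{k_j}d_j$, and multiplying by $w$ gives
\[w=\sum_j(y_{k_j}d_j)^\si a_{k_j}(y_{k_j}d_j)\in M.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:odd}]
Let $0\ne u\in M_L\cap D$. The algebras $D$ and $L$, the involution, and an identity expressing $u\in M_L$ are all defined over a finitely generated subfield of $F$. So we may assume that $F$ has finite transcendence degree over $\Q$, and we use induction on this degree.

After rescaling we may assume $1\in M$. The symmetric central elements of $D$ form a field $F'$ of $2$-power degree over $F$. Replacing $F$ by $F'$ and $L$ by the field $L\otimes_FF'$, we may assume $F=F'$. By Proposition \ref{p:loc} it is enough to show $u\in M_{F_P}$ for every ordering $P$.

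If $P$ is archimedean, then $L$ embeds in $F_P=\R$ over $F$, because its degree is odd. Hence $u\in M_{F_P}$. This covers the case of transcendence degree $0$.

Otherwise $F_P$ is henselian. By the induction hypothesis and Lemma \ref{l:hens}, the theorem holds over $F_P$. Some field factor $L'$ of $L\otimes_FF_P$ has odd degree over $F_P$, and $u\in M_{L'}$. We may assume that $M_{F_P}$ is proper. Apply Lemma \ref{l:corner} to it, in the $\si$-simple algebra $D_{F_P}$. The resulting division algebra has dimension dividing $\dim_FD$, so the theorem applies to it and to $L'/F_P$. The last assertion of Lemma \ref{l:corner} now gives $u\in M_{F_P}$.
\end{proof}

\subsection{Splitting fields}

\begin{proof}[Proof of Theorem \ref{ta:desc}]
We may assume that $M$ is proper. Let $D=eAe$ and $N$ be as in Lemma \ref{l:corner}. Then $D$ is Brauer equivalent to $A$, its involution has the same type as $\si$, and $\dim_FD$ is a power of $2$. It suffices to prove $N_K\cap D=N$. For $K/F$ of odd degree this is Theorem \ref{t:odd}.

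Let $K=F_A$ with $\si$ orthogonal or unitary, and let $0\ne u\in N_K\cap D$. Write $u=\sum_{k=1}^mx_k^\si a_kx_k$ with $0\ne a_k\in N$ and $x_k\in D_K$. The nonsingular hermitian form
$$h=\langle a_1,\dots,a_m,-u\rangle$$
over $D$ is isotropic over $K$. Its adjoint involution on $\opm_{m+1}(D)$ has the same type as $\si$, and this algebra has the same splitting fields as $A$. By Theorem \ref{t:kz} and the remark after it, $h$ is isotropic over an extension $L/F$ of odd degree.

Let $(y_1,\dots,y_m,y)$ be a nonzero isotropic vector over the division algebra $D_L$. If $y\ne0$, then $u=\sum_k(y_ky^{-1})^\si a_k(y_ky^{-1})\in N_L$. If $y=0$, then $N_L\cap-N_L\ne\{0\}$, so $u\in N_L$ by Lemma \ref{l:dich}. In both cases Theorem \ref{t:odd} gives $u\in N$.

Finally let $\si$ be symplectic. Tensoring with the standard involution of $\HH$ gives an orthogonal involution $*$ on $A\otimes\HH$, whose generic splitting field is $F_A$. Let $M'$ be the quadratic module generated by $M\otimes1$. If $u\in M_K\cap A$, then $u\otimes1\in M'$ by the orthogonal case. For $m\in M$ and $b=b_0\otimes1+b_1\otimes i+b_2\otimes j+b_3\otimes k$, the coefficient of $1\in\HH$ in $b^*(m\otimes1)b$ is $\sum_\alpha b_\alpha^\si mb_\alpha\in M$. Hence $u\in M$.

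The statement on weak isotropy is the case where $M$ consists of the sums of hermitian squares and $u=-1$.
\end{proof}

\begin{cor}\label{c:bound}
For every $n$ and every odd $d$ there is a number $N$ with the following property. If an involution $\si$ of the first kind on an algebra of degree $n$ becomes isotropic over an extension of degree $d$, then $\sum_{i=1}^Nx_i^\si x_i=0$ has a nonzero solution over the base field.
\end{cor}

\begin{proof}
Otherwise take a nonprincipal ultraproduct of counterexamples for $N=1,2,\dots$. It is an algebra of degree $n$ whose involution is isotropic over an extension of degree $d$, but is not weakly isotropic. This contradicts Theorem \ref{ta:desc}.
\end{proof}

\section{Positivstellens\"atze without traces}\label{s:pos}

\subsection{Artin's theorem for hermitian squares}

\begin{thm}\label{t:artin}
Let $(A,\si)$ be an $F$-algebra with involution of degree $n$ whose index is a power of $2$. Let $M$ be a quadratic module in $A$ and $u\in\Sym A$. Then $u\in M$ if and only if $\pi(u)\succeq0$ for every semiordered representation $\pi$ of $A$ with $\pi(M)\succeq0$.

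It suffices to use representations over $F_A$, of dimension $n$ if $\si$ is orthogonal and of dimension $2n$ otherwise.
\end{thm}

\begin{proof}
Necessity is clear. Suppose $u\notin M$ and put $K=F_A$. By Theorem \ref{ta:desc}, $u\notin M_K$. By Lemma \ref{l:corner} and \eqref{e:symE}, $N=eM_Ke$ is a proper quadratic module of the field $K$, and $a=x^\si ux\notin N$ for some $x\in A_Ke$.

The quadratic module generated by $N$ and $-a$ is proper. Indeed, suppose $-1=p-as$ with $p\in N$ and $s$ a sum of squares. Then $s\ne0$, and so $a=(1+p)/s\in N$. Choose a semiordering of $K$ containing $N$ and $-a$.

Let $A$ act on $V=A_Ke$ by left multiplication, and put $\langle y,z\rangle=\frac12(y^\si z+z^\si y)\in K$. For $m\in M$ we have $\langle my,y\rangle=y^\si my\in N$. Moreover $\langle y,y\rangle\ne0$ for $y\ne0$, by Lemma \ref{l:dich}. So this is a semiordered representation with $\pi(M)\succeq0$, and $\langle ux,x\rangle=a<0$.
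\end{proof}

\begin{proof}[Proof of Theorem \ref{ta:pos}]
(i)$\Rightarrow$(ii) Let $X$ be a semiordered point with all $s_j(X)\succ0$. Choose $X'$ for $c$ as in Lemma \ref{l:pert}. Then $s_j(X')\succ0$ and $c(X')\ne0$, so (i) gives $f(X')\succeq0$. Hence $f(X)\succeq0$.

(ii)$\Rightarrow$(i) Clearing denominators shows that (i) means $f\in M$, where $M$ is the quadratic module generated by the $s_j$ in $\USA$. Suppose $f\notin M$. Theorem \ref{t:artin} gives an $n$-dimensional semiordered representation $\pi$ of $\USA$ with $\pi(M)\succeq0$ and $\pi(f)\not\succeq0$.

In an orthogonal basis, $X=\pi(\Xi)$ is a semiordered point. Since $\pi$ preserves reduced traces, $\pi(h)=h(X)$ for all $h\in\TR$. The $s_j$ are invertible in $\USA$, so $s_j(X)\succ0$. This contradicts (ii).
\end{proof}

\subsection{Removing the denominators}

A $*$-ideal $J$ is \emph{$*$-prime} if it is proper and contains no product of two strictly larger $*$-ideals. The next lemma is due to Cimpri\v c \cite{Cim}. We include a proof of the form that we use.

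\begin{lem}\label{l:prime}
Let $Q$ be maximal among the proper quadratic modules of an $\R$-algebra with involution $*$. There is a $*$-prime ideal $J$ with $\Sym J=Q\cap-Q$.
\end{lem}

\begin{proof}
Let $J$ be the sum of all $*$-ideals whose symmetric elements lie in $Q$. Then $\Sym J\subseteq Q\cap-Q$. By polarization, the ideal generated by $Q\cap-Q$ is one of the summands, so equality holds.

Suppose $I_1I_2\subseteq J$ for $*$-ideals $I_1,I_2\supsetneq J$. By maximality, $-1=q_i+s_i$ with $q_i\in Q$ and $s_i\in\Sym I_i$. Then $-s_1^2=s_1q_2s_1+s_1s_2s_1\in Q$. Therefore
$$-1=(1+s_1)^2-s_1^2+2q_1\in Q,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ta:five}]
Let $n\le5$. If there is a representation as in the statement, then clearly $-1\notin Q$. Conversely, let $-1\notin Q$. Enlarge $Q$ to a maximal proper quadratic module, and let $J$ be as in Lemma \ref{l:prime}.

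By Posner's theorem for rings with involution \cite{Row}, inverting the nonzero symmetric central elements of $\GM/J$ yields a finite-dimensional $*$-simple algebra $A$. The fractions $c^{-2}q$, with $q$ in the image of $Q$, form a quadratic module $M$ in $A$. It is proper. Otherwise $-c^2$ would lie in the image of $Q$ for some denominator $c$, and $\Sym J=Q\cap-Q$ would force $c^2=0$. By Lemma \ref{l:dich}, $A$ is simple, say of degree $m$.

The algebra $A$ satisfies the polynomial $*$-identities of $n\times n$ matrices with transpose. Hence $m\le n$ by the Amitsur--Levitzki theorem. If the involution is symplectic or unitary, then even $2m\le n$ \cite[Proposition 2.3 and Remark 2.4]{KSV}. In the unitary case this gives $m\le2$. So the index of $A$ is always a power of $2$. Theorem \ref{t:artin} with $u=-1$ now provides a semiordered representation of dimension at most $n$ with $\pi(M)\succeq0$.

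The failure for $n\ge6$ is shown in Example \ref{e:six}.
\end{proof}

Adjoining $-f$ to $Q$ turns Theorem \ref{ta:five} into a positivity certificate.

\begin{cor}
Let $n\le5$, let $Q\subseteq\GM$ be a quadratic module, and let $f\in\Sym\GM$. Then $\sum_ih_i^\ti fh_i\in1+Q$ for some $h_i\in\GM$ if and only if no semiordered representation of dimension at most $n$ satisfies $\pi(Q)\succeq0$ and $\pi(-f)\succeq0$.
\end{cor}

\section{The number of traces in the Procesi--Schacher theorem}\label{s:tr}

Following \cite{PS}, an element $u\in\Sym A$ is \textbf{totally positive} if the form $y\mapsto\tr(y^\si uy)$ is positive semidefinite under every ordering of $F$ under which $y\mapsto\tr(y^\si y)$ is positive definite. All elements of $\Omega_r(A)$ are totally positive.

The set $\Omega_r(A)$ is a quadratic module. The form $\tr(y^\si y)$ can be diagonalized over $F$, so
\begin{equation}\label{e:omega}
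\Omega_r(A)_K=\Omega_r(A_K)
\end{equation}
for every extension $K/F$. Theorem \ref{ta:tr} follows from the next two results.

\begin{thm}\label{t:upper}
Let $(A,\si)$ be an $F$-algebra with involution of degree $n$ whose index is a power of $2$. Put $m=n/2$ if $\si$ is symplectic, and $m=n$ otherwise. Then every totally positive element lies in $\Omega_r(A)$ for $r=\lfloor(m-1)/2\rfloor$.
\end{thm}

\begin{proof}
Let $u$ be totally positive and $K=F_A$. By Theorem \ref{ta:desc} and \eqref{e:omega}, it suffices to show $u\in\Omega_r(A_K)$. We may assume that this module is proper. Take $e$, $E=eA_Ke$ and $N\subset K$ as in Lemma \ref{l:corner} and \eqref{e:symE}.

Choose an $E$-basis $x_1=e,x_2,\dots,x_m$ of $A_Ke$ that is orthogonal for $x^\si y$. Put $a_i=x_i^\si x_i\in K^\times$, so $a_1=1$. The decomposition $A_K=\bigoplus_{i,j}x_iEx_j^\si$ is orthogonal for the trace form, and
\begin{equation}\label{e:trform}
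\tr(y^\si y)=\tr(e)\,a_ia_j\,z^\si z\qquad\text{for }y=x_izx_j^\si,\ z\in E .
\end{equation}
Here $\tr(e)\in\{1,2\}$.

Let $T\subseteq K$ be the preordering generated by the $a_i$ and the norms $z^\si z$. Let $P\supseteq T$ be an ordering of $K$. By \eqref{e:trform}, the trace form is positive definite under $P$, hence under $P\cap F$. So $\tr(y^\si uy)$ is positive semidefinite under $P\cap F$, hence under $P$. In particular $x^\si ux\in P$ for all $x\in A_Ke$. As this holds for every such $P$, the Artin--Schreier theorem gives $x^\si ux\in T$.

Elements of $T$ are sums of terms $z^\si z\prod_{i\in J}a_i$ with $J\subseteq\{1,\dots,m\}$. Since $a_1=1$, we may assume that $|J|$ is odd, and then $|J|\le2r+1$. Single out one index $k\in J$ and group the others in pairs. By \eqref{e:trform}, the term is a positive rational multiple of a product of at most $r$ traces of hermitian squares and of $(x_kz)^\si(x_kz)$. Thus $T\subseteq N$, and Lemma \ref{l:corner}(1) finishes the proof.
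\end{proof}

For the lower bound we use semiorderings, as was done in degree $3$ in \cite{KSV}. Let
$$p_k=\tr\big(\wedge^k(\Xi_1^\ti\Xi_1)\big)\in\TR$$
be the sum of the squares of the $k\times k$ minors of $\Xi_1$.

\begin{prop}\label{p:lower}
For $1\le k\le n/2$, the least $r$ with $p_k\in\Omega_r(\USA)$ is
$$\rho=\min\{k,\lfloor(n-1)/2\rfloor\}.$$
\end{prop}

\begin{proof}
Over the generic splitting field, the involution is $X^*=q^{-1}X^\ti q$ for some $q=\diag(a_1,\dots,a_n)$. Write $a_I=\prod_{i\in I}a_i$. The Cauchy--Binet formula gives
$$\tr\big(\wedge^k(X^*X)\big)=\sum_{|I|=|J|=k}\frac{a_I}{a_J}\,(\det X_{I,J})^2 .$$
Since $a_i/a_j=\tr(E_{ij}^*E_{ij})$, Theorem \ref{ta:desc} and \eqref{e:omega} show that $p_k\in\Omega_k(\USA)$. Together with Theorem \ref{t:upper} this gives $p_k\in\Omega_\rho(\USA)$.

Suppose $p_k\in\Omega_r(\USA)$ with $r<\rho$. Clearing denominators, we get
\begin{equation}\label{e:cert}
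c^2p_k=\sum_l\tr(h_{l1}^\ti h_{l1})\cdots\tr(h_{lr}^\ti h_{lr})\,b_l^\ti b_l
\end{equation}
with $h_{li},b_l\in\TR$ and a central $0\ne c\in\TR$.

Give $\R(t_1,\dots,t_n)$ the semiordering $S_\chi$ of \eqref{e:chi}, where $\chi(J)=1$ exactly when $|J|\le2r+1$. Take
$$q=\diag(t_1,\dots,t_n),\qquad X_1=E_{12}+E_{34}+\dots+E_{2k-1,2k},\qquad X_j=0\ \ (j>1),$$
and let $X'$ be as in Lemma \ref{l:pert}. Evaluate the right side of \eqref{e:cert} at $X'$ and pair it with a vector. The result is a sum of squares multiplied by monomials $\prod_{i\in J}t_i$ with $|J|\le2r+1$, so it is nonnegative. Hence $p_k(X')\succeq0$, and therefore $p_k(X)\succeq0$.

On the other hand,
$$\langle p_k(X)e_n,e_n\rangle=t_n\prod_{i=1}^k\frac{t_{2i-1}}{t_{2i}} .$$
The number of odd exponents in this monomial is $2k+1$ if $2k<n$, and $n-1$ if $2k=n$. In both cases it equals $2\rho+1>2r+1$. So the monomial is negative, a contradiction.
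\end{proof}

The proof of Theorem \ref{t:upper} also identifies the algebras for which no traces are needed.

\begin{cor}
Let $\si$ be orthogonal, and adjoint over $K=F_A$ to the form $\langle a_1,\dots,a_n\rangle$. Every totally positive element of $A$ is a sum of hermitian squares if and only if each product $a_ia_ja_k$ is represented by a multiple of $\langle a_1,\dots,a_n\rangle$ over $K$.
\end{cor}

\begin{proof}
Scale the form so that $a_1=1$. Let $N\subseteq K$ be the set of values of its multiples, including $0$. If every totally positive element lies in $\Omega_0(A)$, then $\Omega_1(A_K)=\Omega_0(A_K)$ by \eqref{e:omega}. So the scalar $a_ia_j$ is a sum of hermitian squares in $A_K$, and evaluating at the $k$th basis vector gives $a_ia_ja_k\in N$.

Conversely, if all $a_ia_ja_k$ lie in $N$, then $N$ is stable under multiplication by each $a_ia_j$. It then contains the preordering generated by the $a_i$, and the proof of Theorem \ref{t:upper} works with $r=0$.
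\end{proof}

\section{Examples}\label{s:exa}

\begin{exa}
For $n=4$, where $\USA$ is not split, Theorem \ref{ta:tr} says that one trace is necessary and sufficient. Thus every product $\tr(a^\ti a)\tr(b^\ti b)$ is a sum of terms $\tr(c^\ti c)\,d^\ti d$, although $\tr(\Xi_1^\ti\Xi_1)$ is not a sum of hermitian squares. For $n=5$, the element $p_2$ needs products of two traces.
\end{exa}

\begin{exa}
Theorem \ref{ta:pos} explains why constraints require traces already for $n=2$; compare \cite[Example 6.3]{KSV}. Let $s=\Xi_1+\Xi_1^\ti$. Give $\R(t_1,t_2)$ the semiordering $S_\chi$ in which $t_2$ is negative, while $t_1$ and $t_1t_2$ are positive. Take $q=\diag(1,t_1)$ and $X_1=\frac12\diag(1,t_2^{-1})$.

Then $q\,s(X)=\diag(1,t_1/t_2)$, so $s(X)\succ0$. But $\tr s(X)=1+t_2^{-1}<0$. Hence $\tr s$ does not lie in the quadratic module generated by $s$ in $\operatorname{USA}_2$.
\end{exa}

\begin{exa}\label{e:torus}
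Theorems \ref{ta:desc} and \ref{t:artin} fail in index $3$. (For ordinary isotropy of unitary involutions, a counterexample to odd degree descent appears in \cite{PSS}.) Let $\omega=e^{2\pi i/3}$. Let $R$ be the $\C$-algebra generated by invertible elements $x,y$ with $xy=\omega yx$. Give it the antilinear involution with $x^*=x$ and $y^*=y$. Its ring of fractions $D$ is a division algebra of degree $3$, with a unitary involution over $F=\R(x^3,y^3)$.

Order the exponents in $\Z^2$ lexicographically. If $h\in R$ has leading term $cx^ay^b$, then $h^*h$ has leading term $|c|^2\omega^{-2ab}x^{2a}y^{2b}$. Such terms cannot cancel one another. So the involution on $D$ is not weakly isotropic.

Over the cubic extension $F(s)$ with $s^3=x^3$, the symmetric element $z=x\otimes1-1\otimes s$ is nonzero, and
\begin{equation}\label{e:cubic}
\big((x+\tfrac s2)z\big)^2+3\big(\tfrac s2z\big)^2=z\,(x^2+sx+s^2)\,z=0 .
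\end{equation}
So the involution becomes weakly isotropic over $F(s)$.

Moreover, the $\R$-algebra $R$ has no semiordered representation. Suppose that $V$ is one, over $K$. The operator $x^3$ is invertible and self-adjoint, and it commutes with $R$. Pass to the kernel of an irreducible factor of its minimal polynomial. We may then assume that $K'=K[x^3]\subseteq\End_KV$ is a field.

The form on $V$ is $\lambda\circ b$, for a nonzero $K$-linear functional $\lambda$ on $K'$ and a symmetric $K'$-bilinear form $b$. The operator $x$ is self-adjoint for $b$, and all multiples of $b$ are anisotropic. By Springer's theorem for quadratic forms, they stay anisotropic over an extension of degree $1$ or $3$ that contains a cube root $s$ of $x^3\in K'$. There \eqref{e:cubic} forces $z=0$. So $x$ acts as a scalar, and $xy=\omega yx$ makes the invertible element $(1-\omega)yx$ act as zero. This is a contradiction.
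\end{exa}

\begin{exa}\label{e:six}
Let $n\ge6$ and $g\ge2$, and keep the notation of Example \ref{e:torus}. An algebra of degree $3$ with unitary involution satisfies the $*$-identities of $n\times n$ matrices with transpose \cite[Remark 2.4]{KSV}. So
$$\Xi_1\mapsto x+ix^{-1},\qquad\Xi_2\mapsto y+iy^{-1},\qquad\Xi_j\mapsto0\ \ (j>2)$$
defines a $*$-homomorphism $\phi\colon\GM\to R$. Its image contains $x$, $y$, $ix^{-1}$ and $iy^{-1}$, hence also $i$. So $\phi$ is onto.

Let $Q$ consist of the symmetric elements whose image is a sum of hermitian squares. Then $-1\notin Q$. Suppose that $\pi$ is a semiordered representation with $\pi(Q)\succeq0$. For $a\in\ker\phi$ we have $-a^\ti a\in Q$, so $\pi(a)=0$. Thus $\pi$ factors through $R$, which is impossible by Example \ref{e:torus}. This completes the proof of Theorem \ref{ta:five}.
\end{exa}

\end{document}
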